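\documentclass[12pt]{amsart}

\title{Kurosh Rigidity And Classification For Type III Free Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bigast}{\mathop{\hbox{\Large $*$}}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\maketitle

\section{Introduction}

Ozawa's Kurosh-type theorem \cite{Oz} recovers the components of a tracial free product of semiexact, non-prime, non-injective $\mathrm{II}_1$ factors. Asher \cite{As} showed that they are still recovered, up to stable isomorphism, when the traces are replaced by arbitrary faithful normal states, so that the free product has type $\mathrm{III}$. Following the tracial results of \cite{IPP} and \cite{Pe}, Houdayer and Ueda \cite{HU} extended this to all \emph{anti-freely decomposable} factors, which we call \emph{anti-free} for short. These are the non-injective factors $P$ which are non-prime, or non-full, or have a regular finite injective subalgebra $Q$ with expectation such that $Q'\cap P\subseteq Q$, or are of type $\mathrm{II}_1$ and have a regular diffuse subalgebra with relative property (T). Further classes have since been treated in the tracial case, for instance in \cite{Dr} and \cite{DK}.

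These theorems assume that each component has a property which prevents it from being a free product. Moreover, in the type $\mathrm{III}$ case they give only a necessary condition for isomorphism, in which the states do not appear. Some information on the states is known. Ueda computed Connes' invariants of a free product \cite{Ue2}, and he proved that a \emph{state-preserving} isomorphism recovers weakly mixing states on injective or anti-free $\mathrm{III}_1$ components \cite{Ue3}. Houdayer, Shlyakhtenko and Vaes \cite{HSV} recovered the free product state, and its almost periodic part, for large families of free Araki--Woods factors and related free products.

Our first result, Theorem \ref{kurosh}, removes the hypotheses on the components. Call a state \emph{nowhere almost periodic} if none of its corners is almost periodic. Consider a free product of \emph{arbitrary} factors of type $\mathrm{II}$ or $\mathrm{III}_\lambda$, $0\le\lambda<1$, with arbitrary states. We show that the number of nowhere almost periodic components is an isomorphism invariant. Unless this number is one, these components and their states are determined up to a stable equivalence. For example, suppose that $\varphi=\tau(d\,\cdot)$ is a state on $L(\F_2)$ and that $d$ has no eigenvalue. Then the free powers $(L(\F_2),\varphi)^{*n}$ are pairwise non-isomorphic, whereas the tracial free powers are all isomorphic by \cite{OA}. Examples show that the conclusion fails when the number is one, when the densities have eigenvalues, and for general factors of type $\mathrm{III}_1$.

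Our second result, Theorem \ref{class}, turns the theorems of Asher and of Houdayer--Ueda into a complete classification. It gives a necessary and sufficient condition for two non-tracial free products of anti-free factors, with arbitrary states, to be isomorphic. It also covers the new components above. For $\mathrm{II}_1$ components the condition for $\bigast_i(M_i,\varphi_i)\simeq\bigast_i(N_i,\psi_i)$ is as follows. The modular eigenvalues of the two families generate the same group $\Lambda$. Furthermore there is a single $t>0$ such that, after reordering, $M_i$ and $N_i$ are complementary corners of a $\mathrm{II}_1$ factor in which the densities $d_i,d_i'$ of $\varphi_i,\psi_i$ satisfy relations $d_i'x=\lambda xd_i$, $\lambda\in t\Lambda$, for a family of elements $x$ with full left and right supports. At the other extreme, a free product of anti-free factors with ergodic states remembers each pair $(M_i,\varphi_i)$ exactly.

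The method is to apply Popa's intertwining technique \cite{Po} to states, using the criterion of \cite{HSV}. A component is located as the almost periodic part of an auxiliary state, and the almost periodic part of the free product state is treated as one more component. The isomorphisms are constructed with the free absorption and compression techniques of \cite{Dy}, \cite{Sh}, \cite{DR}, \cite{Ho} and \cite{HN}. The recent preprint \cite{OA} is used only for the sufficiency in Theorem \ref{class}, and only when $\Lambda=\{1\}$.

\section{Reduced Free Product}

Von Neumann algebras have separable predual, states are faithful and normal, and index sets of free products are countable with at least two elements. A \emph{functional} is a nonzero positive normal functional $\alpha$, not necessarily faithful. Its support is $s(\alpha)$ and its centralizer is $M^\alpha\subseteq s(\alpha)Ms(\alpha)$. Its \emph{corners} are the functionals $\alpha(p\,\cdot)$ for nonzero projections $p\in M^\alpha$. We refer to \cite{Ta} for modular theory.

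Let $\alpha,\beta$ be functionals on $M$ and let $\varphi$ be a state. An element $x\in s(\alpha)Ms(\beta)$ is an \emph{$(\alpha,\beta)$-eigenoperator} with eigenvalue $\lambda>0$ if $\alpha(xy)=\lambda\beta(yx)$ for all $y\in M$. Equivalently,
$$\sigma_t^{\alpha,\beta}(x):=[D\alpha:D\varphi]_t\,\sigma^\varphi_t(x)\,[D\beta:D\varphi]_t^*=\lambda^{it}x\qquad(t\in\mathbb R).$$
Products, adjoints and polar parts of eigenoperators are eigenoperators, and their left and right supports lie in $M^\alpha$ and $M^\beta$. Let $\xi_\beta\in L^2(M)$ be the positive vector representing $\beta$. By the mean ergodic theorem, the vectors $x\xi_\beta$ are dense in the eigenspaces of the unitary group
$$\Delta_{\alpha,\beta}^{it}\,\eta=[D\alpha:D\varphi]_t\,(\Delta_\varphi^{it}\eta)\,[D\beta:D\varphi]_t^*,\qquad \eta\in s(\alpha)L^2(M)s(\beta).$$

We say that $\alpha$ \emph{meets} $\beta$ if there is a nonzero $(\alpha,\beta)$-eigenoperator, and that they are \emph{disjoint} otherwise. Let $A(\alpha)$ be the von Neumann algebra spanned by the $(\alpha,\alpha)$-eigenoperators. Thus $\alpha$ is almost periodic exactly when $A(\alpha)=s(\alpha)Ms(\alpha)$, and $x^*A(\alpha)x\subseteq A(\beta)$ for every $(\alpha,\beta)$-eigenoperator $x$. By the discrete decomposition, $A(\alpha)$ is injective if $M^\alpha$ is. A state $\alpha$ is \emph{ergodic} if $M^\alpha=\C$, which is equivalent to $A(\alpha)=\C$.

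When $V\subseteq M$ comes with a faithful normal conditional expectation $E_V$, we identify a functional $\beta$ on $V$ with $\beta\circ E_V$. We say that $\alpha$ \emph{meets} $V$ if it meets some functional on $V$. Two elementary facts will be needed.
\begin{itemize}
\item[(F1)] Every projection is equivalent to a projection in the centralizer of any given state (\cite{HU}, Lemma 2.1).
\item[(F2)] Suppose that $\alpha$ meets $V$ and is disjoint from every member of a family $\mathcal F$ of functionals on $V$. Then $\alpha$ meets a functional on $V$ which is disjoint, inside $V$, from every member of $\mathcal F$.
\end{itemize}
For (F2), let $x\neq0$ be an $(\alpha,\beta)$-eigenoperator with $\beta$ on $V$. Let $g\in V^\beta$ be the supremum of the left supports of the $(\beta,\gamma)$-eigenoperators in $V$, for $\gamma\in\mathcal F$. Then $xg=0$, and $\beta((s(\beta)-g)\,\cdot)$ is as required.

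Now let $(M,\varphi)=\bigast_{i\in I}(M_i,\varphi_i)$, with $\varphi$-preserving expectations $E_i:M\to M_i$. Put $H_i=L^2(M_i)$, $\xi=\xi_\varphi$ and $H_i^0=H_i\ominus\C\xi$, so that
$$H=L^2(M)=\C\xi\oplus\bigoplus_{n\ge1}\ \bigoplus_{i_1\ne\dots\ne i_n}H_{i_1}^0\otimes\dots\otimes H_{i_n}^0 .$$
Let $H(i)$ be the closed span of $\xi$ and the words with $i_1\ne i$, so that $H=H_i\otimes H(i)$. Splitting off the last letter as well gives a decomposition of $M_i$-$M_k$ bimodules
\begin{equation}\label{coarse}
H=\delta_{ik}H_i\ \oplus\ (H_i\otimes K_{ik}\otimes H_k).
\end{equation}
The group $\Delta_\varphi^{it}$ acts diagonally on all these tensor products.

Write $A=A(\varphi)$ and $A_i=A(\varphi_i)\subseteq M_i$, the latter being computed inside $M_i$, and put $H_i^c=H_i\ominus L^2(A_i)$. A tensor product of one-parameter unitary groups has no eigenvector if one of its terms has none. Hence $A=\bigast_i A_i$, and $H\ominus L^2(A)$ is spanned by the words having a letter in some $H_i^c$. Let $\Lambda(\varphi)$ be the group generated by the eigenvalues of the $\Delta_{\varphi_i}$.

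We call the free product \emph{degenerate} if at most one $A_i$ differs from $\C$, or if exactly two do and both are $\C^2$. In the second case $A$ is of type $\mathrm I$ and $A=M^\varphi$. In the non-degenerate case, Ueda's theorems (\cite{Ue}, Theorem 4.1, and \cite{Ue2}, Theorem 2.2 and Corollary 2.3) give a central projection $z\in A$ with the following properties.
\begin{itemize}
\item[(U1)] $Az$ is a non-injective factor, $M^\varphi z$ is a $\mathrm{II}_1$ factor, and the eigenvalues of $\varphi$ on $Az$ form the group $\Lambda(\varphi)$.
\item[(U2)] $A(1-z)$ is finite dimensional. For each of its minimal central projections $c$ there is an index $a$ with $A_ac=Ac$ and $A_ic=\C c$ for $i\ne a$. If $e_i\ge c$ is the corresponding minimal central projection of $A_i$, and $h$ is the density matrix of $\varphi$ on $A_ae_a$, then
$$\varphi(c)=\varphi(e_a)\Big(1-\Tr(h^{-1})\sum_{i\ne a}\big(1-\varphi(e_i)\big)\Big).$$
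\end{itemize}
These results are stated for two components. To get the form above, group together the $A_i$ with $i\ne a$, and recall that $1-\varphi(\bigwedge e_i)=\sum(1-\varphi(e_i))$ for free projections with nonzero intersection. Note that $x\mapsto xz$ is injective on each $A_i$. Indeed, $eL^2(A)$ is infinite dimensional for every nonzero projection $e\in A_i$.

\begin{lem}\label{disjoint}
Let $\alpha$ be a functional on $M_i$ which is disjoint from $\varphi_i$ inside $M_i$, and let $\beta$ be a functional on $M_k$. If $x\in M$ is a nonzero $(\alpha,\beta)$-eigenoperator, then $k=i$ and $x\in M_i$.
\end{lem}

Proof: The cocycles of $\alpha$ and $\beta$ with respect to $\varphi$ lie in $M_i$ and $M_k$. So on the second summand of \eqref{coarse} we have $\Delta_{\alpha,\beta}^{it}=\Delta_{\alpha,\varphi_i}^{it}\otimes\Delta_\varphi^{it}\otimes\Delta_{\varphi_k,\beta}^{it}$, which has no eigenvector. Thus $k=i$ and $x\xi_\beta\in H_i$. This means that $x\xi_\beta=E_i(x)\xi_\beta$, and so $x=E_i(x)s(\beta)\in M_i$. $\square$

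The next lemma is essentially contained in \cite{HSV}.

\begin{lem}\label{hsv}
Let $\alpha$ be a functional on $M$, and put $w_t=[D\alpha:D\varphi]_t$.
\begin{enumerate}
\item If $\alpha$ does not meet $M_i$, there is a net $(t_n)$ such that $E_i(y^*w_{t_n}\sigma^\varphi_{t_n}(x))^*\to0$ strongly for all $x,y\in M$.
\item If $M^\alpha$ is non-injective, then $\alpha$ meets some $M_i$.
\end{enumerate}
\end{lem}

Proof: After scaling, $\alpha$ is a corner of a state $\omega$. Let $L_\omega(\mathbb R)$ be the corresponding abelian subalgebra of the continuous core $c(M)$. Theorem 3.1 of \cite{HSV} says that $\alpha$ meets $M_i$ if, for some nonzero finite trace projection $r\in L_\omega(\mathbb R)$, the algebra $L_\omega(\mathbb R)s(\alpha)r$ intertwines into $c(M_i)$ in the sense of Popa. Its proof deduces from the intertwining that no net as in (1) exists, and from this alone that $\alpha$ meets $M_i$. This gives (1).

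The core $c(M)$ is the free product of the $c(M_i)$ amalgamated over $L_\varphi(\mathbb R)$. In a free product amalgamated over an injective algebra, a finite subalgebra with expectation of a corner either intertwines into a component or has injective relative commutant (\cite{HU}, Theorem 4.4; see also \cite{CH}). The relative commutant of $L_\omega(\mathbb R)s(\alpha)r$ is finite and contains $M^\alpha r\simeq M^\alpha$. This gives (2). $\square$

We say that a functional $\beta$ is \emph{confined to $M_i$} if it is a functional on $M_i$ which is disjoint from $\varphi_i$ inside $M_i$. Then $A(\beta)\subseteq M_i$ by Lemma \ref{disjoint}. We say that $\beta$ is \emph{confined to $A$} if it is a functional on $A$ and $A(\beta)\subseteq A$.

\begin{prop}\label{confined}
A functional $\alpha$ which meets $A$ or one of the $M_i$ meets a confined functional.
\end{prop}

Proof: The state $\varphi$ is confined to $A$, so we may assume that $\alpha$ is disjoint from $\varphi$. If $\alpha$ meets $M_i$, we conclude by (F2). Otherwise (F2) shows that $\alpha$ meets a functional $\beta$ on $A$ which, inside $A$, meets none of the $A_i$. We claim that $\beta$ is confined to $A$.

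Let $w_t=[D\beta:D\varphi]_t\in A$ and $\mathcal L_i=H_i^c\otimes H(i)$. The space $\mathcal L_i$ is invariant under $\Delta_\varphi^{it}$, the left action of $A_i$ and the right action of $A$. The compression of $x\in A$ to $\mathcal L_i$ is $E_i(x)$, as one checks on reduced words. Hence for $x,y\in A$ and $\zeta,\zeta'\in\mathcal L_i$,
$$|\langle\Delta_{\beta,\beta}^{it}x\zeta,y\zeta'\rangle|
=|\langle E_i(y^*w_t\sigma_t^\varphi(x))(\Delta_\varphi^{it}\zeta)w_t^*,\zeta'\rangle|
\le\|\zeta\|\,\|E_i(y^*w_t\sigma_t^\varphi(x))^*\zeta'\|.$$
Apply Lemma \ref{hsv}(1) to $A=\bigast_iA_i$. It shows that $\Delta_{\beta,\beta}^{it}$ tends weakly to $0$, along a net, on the reducing subspace spanned by $A\mathcal L_i$. These subspaces span $H\ominus L^2(A)$. So every eigenvector lies in $L^2(A)$, and therefore $A(\beta)\subseteq A$. $\square$

We obtain a counterpart of Corollary 4.3 of \cite{As} with no assumption on relative commutants or tensor decompositions.

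\begin{cor}\label{sub}
Let $Q\subseteq M$ be a non-injective subalgebra with expectation which has an almost periodic state. Then there is a nonzero $v\in M$ such that $v^*Qv$ is contained in $A$ or in some $M_i$.
\end{cor}

Proof: If $\theta$ is such a state, then $Q\subseteq A(\theta)$ and $M^\theta$ is non-injective. By Lemma \ref{hsv}(2) and Proposition \ref{confined} there is a nonzero $(\theta,\beta)$-eigenoperator $v$ with $\beta$ confined, and $v^*Qv\subseteq A(\beta)$. $\square$

\section{Intertwining-by-bimodules}

From now on the components $M_i$ are factors which are not of type $\mathrm I$. For unital von Neumann subalgebras $P,V\subseteq M$ we write $P\prec V$ if $v^*Pv\subseteq V$ for some nonzero $v\in M$. Suppose that $P\prec V$ via $v$, that $V\prec W$ via $w$, and that $V$ is a factor. Then $vxw\ne0$ for some $x\in V$, and so $P\prec W$. Square brackets will denote $\sigma$-weakly closed linear spans.

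\begin{lem}\label{basis}
Let $P,V\subseteq M$ be with expectation, with $P'\cap M=\C$ and $P$ not of type $\mathrm I$. Suppose that $v\ne0$ and $v^*Pv\subseteq V$, and put $X=[PvV]$.
\begin{enumerate}
\item The $P$-$V$ bimodule spanned by $XL^2(V)$ is irreducible, and $vc=0$ for every central projection $c\in V$ such that $Vc$ is of type $\mathrm I$.
\item For every state $\alpha$ on $P$ there are partial isometries $x_n\in X$ with $\sum x_nx_n^*=1$, and functionals $\alpha_n$ on $V$, such that $x_n$ is an $(\alpha,\alpha_n)$-eigenoperator. In particular, every functional which meets $\alpha$ meets $V$.
\end{enumerate}
\end{lem}

Proof: We have $X^*X\subseteq V$, so $X$ contains the polar parts of its elements. Take a maximal family of partial isometries $u_n\in X$ with orthogonal ranges, and let $r=\sum u_nu_n^*$. Since $(1-r)X\subseteq X$, maximality gives $(1-r)X=0$. So $r$ commutes with $P$, and $r=1$. Identify $M$ with the corner $M\otimes e_{00}$ of $\tilde M=M\bar\otimes\B(\ell^2)$, and let $\tilde V=V\bar\otimes\B(\ell^2)$. The row $U=\sum u_n\otimes e_{0n}$ satisfies $q:=U^*U\in\tilde V$ and $U^*PU\subseteq q\tilde Vq$. Moreover, $U^*PU$ is irreducible in $q\tilde Mq$.

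The bimodule in (1) is $q(L^2(V)\otimes\ell^2)$, and its endomorphisms form $(U^*PU)'\cap q\tilde Vq=\C q$. As $P$ is not of type $\mathrm I$, neither is $q\tilde Vq$. Applying this to $vc$ in place of $v$ completes (1).

There is only one normal conditional expectation of $q\tilde Mq$ onto the irreducible subfactor $U^*PU$ (\cite{Co}, Th\'eor\`eme 1.5.5). It therefore factors through $E_V\otimes\mathrm{id}$, and $\tilde\alpha=\alpha(U\cdot U^*)$ is a functional on $\tilde V$. By (F1) and maximality we can write $q=\sum w_nw_n^*$, with partial isometries $w_n\in\tilde V$ such that $w_nw_n^*$ centralizes $\tilde\alpha$ and $w_n^*w_n\le1\otimes e_{00}$. Take $x_n=Uw_n$ and $\alpha_n=\tilde\alpha(w_n\cdot w_n^*)$. $\square$

Part (1) of the next lemma is the familiar control of intertwiners in a free product; compare \cite{As}, Lemma 2.3.

\begin{lem}\label{maln}
\begin{enumerate}
\item $M_i'\cap M=\C$. If $v\ne0$ and $v^*M_iv\subseteq M_k$, then $k=i$ and $v\in M_i$.
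\item $M_i\prec A$ if and only if $\varphi_i$ has an almost periodic corner.
\end{enumerate}
\end{lem}

Proof: Let $Z$ be a normal right $V$-module. Then $H_i\otimes Z$ has no irreducible $M_i$-$V$ sub-bimodule, because $M_i\bar\otimes V^{op}$ has no summand of type $\mathrm I$. By \eqref{coarse}, every irreducible $M_i$-$M_k$ sub-bimodule of $H$ is thus contained in $\delta_{ik}H_i$. Applied to $xH_i$ with $x\in M_i'\cap M$, and then to the bimodule of Lemma \ref{basis}(1), this proves (1).

If $\varphi_i(p\,\cdot)$ is almost periodic, then $pM_ip\subseteq A$. Conversely, suppose that $v\ne0$ and $v^*M_iv\subseteq A$. Write $H(i)=Z_0\oplus Z$ with $Z_0=H(i)\cap L^2(A)$. The right action of $A$ on $H_i\otimes Z$ takes place on $Z$, since it cannot delete a letter from any $H_k^c$. Hence $M_ivL^2(A)\subseteq H_i\otimes Z_0$. The latter space is the closed span of $H_iA$, so $vL^2(A)$ is not orthogonal to $H_i$. Replacing $v$ by $vy$ for some $y\in A$, we may assume that $m=E_i(v)\ne0$.

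Let $b\in M_i$ satisfy $E_A(b)=0$. Right multiplication by $b$ preserves $H_i$, and it maps $H_i\otimes(Z_0\ominus\C\xi)$ into $H_i\otimes Z$. So for $x\in M_i$,
$$\langle m^*xm\,\xi b,\xi\rangle=\langle(xv\xi)b,v\xi\rangle=\langle v^*xv\,\xi b,\xi\rangle=0,$$
where the last equality holds because $v^*xv\in A$ and $\xi b\perp L^2(A)$. Thus $m^*M_im\subseteq A_i$. Taking the polar decomposition of $m$, we get $qM_iq\subseteq A_i$ for the support $q\in A_i$ of $m^*m$. The central support $p$ of $q$ in $A_i$ centralizes $\varphi_i$, and $pM_ip=[A_iqM_iqA_i]\subseteq A_i$. $\square$

We now define the stable equivalence of states that we will use. Let $(P,\alpha)$ and $(Q,\beta)$ be factors with states, and let $S\subseteq(0,\infty)$. An \emph{$S$-link} from $(P,\alpha)$ to $(Q,\beta)$ is a factor $L$ with a projection $p$ and identifications
$$pLp=P,\qquad(1-p)L(1-p)=Q,$$
subject to one condition. The $(\beta,\alpha)$-eigenoperators in $L$ with eigenvalue in $S$ must have right supports with supremum $p$ and left supports with supremum $1-p$. When $S=(0,\infty)$ we simply speak of a \emph{link}. In that case $P$ and $Q$ are stably isomorphic, and each of the two states is an orthogonal sum of multiples of conjugates of corners of the other.

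\begin{prop}\label{link}
Let $(M,\psi)=\bigast_{j\in J}(N_j,\psi_j)$ be a second decomposition of $M$ into factors not of type $\mathrm I$. Suppose that $M_i\prec N_{\pi(i)}\prec M_i$ for all $i$ in a subset of $I$ with at least two elements. For each such $i$ there is a $\sigma$-weakly closed $N_{\pi(i)}$-$M_i$ bimodule $X_i\subseteq M$ with
$$X_i^*X_i\subseteq M_i,\qquad X_iX_i^*\subseteq N_{\pi(i)},$$
such that the left supports, and also the right supports, of the $(\psi,\varphi)$-eigenoperators in $X_i$ have supremum $1$. Thus the linking algebra of $X_i$ is a link from $(M_i,\varphi_i)$ to $(N_{\pi(i)},\psi_{\pi(i)})$.
\end{prop}

Proof: Let $j=\pi(i)$, take nonzero $v,w$ with $v^*N_jv\subseteq M_i$ and $w^*M_iw\subseteq N_j$, and put $X_i=[N_jvM_i]$. Lemma \ref{basis}(2) gives $(\psi,\alpha_{i,n})$-eigenoperators $x_{i,n}\in X_i$, with $\alpha_{i,n}$ on $M_i$ and $\sum_nx_{i,n}x_{i,n}^*=1$. By construction $x_{i,n}^*x_{i,n}=s(\alpha_{i,n})$. Lemma \ref{maln}(1) gives $X_iw\subseteq N_j$ and $wX_i\subseteq M_i$. Therefore $ww^*=\sum_n(wx_{i,n})(wx_{i,n})^*\in M_i$. As $[M_iww^*M_i]=M_i$, it follows that $X_iX_i^*\subseteq[X_iww^*X_i^*]\subseteq N_j$.

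Let $e\in M_i$ be the complement in $s(\alpha_{i,n})$ of the supremum of the left supports of the $(\alpha_{i,n},\varphi_i)$-eigenoperators in $M_i$. Take another index $k\ne i$ in the given subset. By Lemma \ref{disjoint}, $ex_{i,n}^*x_{k,m}=0$ for all $m$, and so $e=0$. Multiplying the $x_{i,n}$ by these eigenoperators, we obtain $(\psi,\varphi)$-eigenoperators in $X_i$ whose left supports have supremum $1$. Since $\pi$ is injective by Lemma \ref{maln}(1), the same argument applies to $X_i^*$. $\square$

\section{Kurosh-Type Theorem}

Call a factor, not of type $\mathrm I$, \emph{admissible} if at least one of the following holds:
\begin{itemize}
\item[(a)] it is not of type $\mathrm{III}_1$;
\item[(b)] it is non-injective and has an almost periodic state;
\item[(c)] it is anti-free.
\end{itemize}
About case (c) we need one fact. If an anti-free factor $M_i$ is a component of one free decomposition of $M$, then $M_i\prec N_j$ for some component $N_j$ of any other. This is the assertion $(\diamondsuit)$ in the proof of the Main Theorem of \cite{HU}. Its proof does not use that the $N_j$ are anti-free; see also the introduction of \cite{Ue3}. For case (a) we use the following consequence of Connes' structure theory \cite{Co}.

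\begin{lem}\label{commuting}
Let $\alpha$ be a state on a factor $P$ which is not of type $\mathrm{III}_1$. Then $\alpha(h\,\cdot)$ is almost periodic for some nonzero positive $h\in P^\alpha$.
\end{lem}

Proof: Unless $P$ is of type $\mathrm{III}_0$, some $\sigma_T^\alpha$ with $T\ne0$ is inner. Then $\sigma_T^\alpha=\Ad h^{-iT}$ with $h$ positive and invertible in the center of $P^\alpha$, and $\alpha(h\,\cdot)$ is periodic.

Let $P$ be of type $\mathrm{III}_0$. The Connes spectrum of $\sigma^\alpha$ is trivial, so after passing to a corner we may assume that its Arveson spectrum avoids $\{1\le|t|\le10\}$. The spectral subspace $Q$ of $[-1,1]$ is then a von Neumann subalgebra on which $\sigma^\alpha$ is uniformly continuous. Hence $\sigma_t^\alpha|_Q=\Ad h_0^{-it}$ with $h_0\in Q$ and $\|\log h_0\|\le1$. The functional $\omega=\alpha(h_0\,\cdot)$ is lacunary, with centralizer $Q$. By the discrete decomposition (\cite{Ta}, Section XII.3), $P\bar\otimes\B(\ell^2)$ is generated by $Q\bar\otimes\B(\ell^2)$ and a unitary $U$ normalizing it. Moreover $\sigma_t^{\omega\otimes\Tr}(U)=\rho^{it}U$, with $\rho$ affiliated with the center of $Q$.

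The function $\log\rho$ defines a real cocycle on the orbit relation of $\Ad U$ on this center. That relation is an increasing union of finite relations $R_n$, with $R_0$ trivial. Inductively, add the coboundary of an $R_{n-1}$-invariant function $f_n$ with $|f_n|\le2^{-n}$ so that the cocycle becomes rational on $R_n$. The bounded function $\sum f_n$ yields a positive invertible central $k\in Q$ such that $U$ is a sum of eigenoperators for $\omega(k\,\cdot)\otimes\Tr$. Take $h=h_0k$. $\square$

\begin{thm}\label{kurosh}
Let $(M,\varphi)=\bigast_{i\in I}(M_i,\varphi_i)$ and $(N,\psi)=\bigast_{j\in J}(N_j,\psi_j)$ be free products of factors not of type $\mathrm I$, with arbitrary states. Let $I_0\subseteq I$ and $J_0\subseteq J$ be the sets of indices whose states are nowhere almost periodic, and assume that the corresponding factors are admissible.

Suppose that $M\simeq N$, and identify the two algebras. Then $|I_0|=|J_0|$. If $|I_0|\ne1$, there is a unique bijection $\pi:I_0\to J_0$ such that $M_i\prec N_{\pi(i)}\prec M_i$, and there is a link from $(M_i,\varphi_i)$ to $(N_{\pi(i)},\psi_{\pi(i)})$ for every $i\in I_0$.
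\end{thm}

Proof: Let $B=A(\psi)$. In the claims below, ``confined'' refers to the second decomposition. Each claim also holds with the two decompositions interchanged.

\emph{Claim 1. If $M_i$ satisfies (b) or (c), then $M_i\prec B$ or $M_i\prec N_j$ for some $j$.}

This is Corollary \ref{sub} in case (b), and $(\diamondsuit)$ in case (c).

\emph{Claim 2. Let $g$ be the supremum of the left supports of all $(\varphi,\beta)$-eigenoperators with $\beta$ confined. Then $g$ is central in $A$ and $A(1-g)$ is finite dimensional.}

Centrality holds because this set of eigenoperators is stable under left multiplication by $(\varphi,\varphi)$-eigenoperators. Suppose that $g\ne1$. By Proposition \ref{confined}, the corner $\varphi((1-g)\,\cdot)$ meets neither $B$ nor any $N_j$. Claim 1 and Lemma \ref{basis}(2) then show that no $M_i$ satisfies (b) or (c), and Lemma \ref{hsv}(2) shows that $A(1-g)$ is injective.

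It follows that every $A_i$ is infinite dimensional. Indeed, if $i\notin I_0$, then $A_i$ contains a corner of $M_i$. If $i\in I_0$, then $A_i$ contains the element $h$ of Lemma \ref{commuting}. This element has no nonzero eigenvalue, since an eigenprojection would give an almost periodic corner of $\varphi_i$. So (U1) and (U2) apply, and $1-g\le1-z$.

\emph{Claim 3. For every $i\in I_0$, we have $M_i\prec B$ or $M_i\prec N_j$ for some $j$.}

Only case (a) remains. Take $h\in M_i^{\varphi_i}$ as in Lemma \ref{commuting}, with support $s$, and put $\theta=\varphi(h\,\cdot)$. Then $sM_is\subseteq A(\theta)$. Since $h$ generates a diffuse subalgebra of $sAs$, Claim 2 gives $s\le g$. So there is a nonzero partial isometry $w$ with $ww^*\le s$ which is a $(\varphi,\beta)$-eigenoperator, where $\beta$ is confined to some $V\in\{B\}\cup\{N_j:j\in J\}$.

By (F1), applied to the restriction of $\theta$ to $sM^\varphi s$, we may assume that $ww^*$ commutes with $h$. Then $k=w^*hw\in M^\beta\subseteq V$, and $w$ is a $(\theta,\beta(k\,\cdot))$-eigenoperator. Thus $\theta$ meets $V$. Proposition \ref{confined} gives a nonzero $(\theta,\gamma)$-eigenoperator $v$ with $\gamma$ confined, and $v^*M_iv\subseteq A(\gamma)$. This proves the claim.

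Call $j\in J_0$ \emph{exceptional} if $N_j\prec A$, and call $i\in I_0$ exceptional if $M_i\prec B$.

\emph{Claim 4. If $j$ is exceptional, then $M_i\not\prec N_k$ for all $i\in I_0$ and $k\in J$. Hence every $i\in I_0$ is exceptional.}

Take $v\ne0$ with $v^*N_jv\subseteq A$. By Lemma \ref{basis}(1) and Claim 2 we have $v=vg$. So $vw\ne0$ for some $(\varphi,\beta)$-eigenoperator $w$ with $\beta$ confined, and
$$(vw)^*N_j(vw)\subseteq w^*Aw\subseteq A(\beta).$$
By Lemma \ref{maln}, $\beta$ must be confined to $N_j$. Suppose that $M_i\prec N_k$ with $i\in I_0$. As $\beta$ meets $\varphi$, it meets $N_k$ by Lemma \ref{basis}(2). Then $k=j$ by Lemma \ref{disjoint}. So $M_i\prec N_j\prec A$, contrary to Lemma \ref{maln}(2). The last assertion follows from Claim 3.

\emph{Claim 5. If $j$ is exceptional, then $N_k\not\prec A$ for all $k\in J\setminus\{j\}$.}

First suppose that $A=A_a$ for some $a$. Any $i\ne a$ then has $A_i=\C$, so it belongs to $I_0$ and is exceptional by Claim 4. But $N_j\prec A\subseteq M_a$, which contradicts Claim 4 with the decompositions interchanged.

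So at least two of the $A_i$ are nontrivial. Since $A$ is not of type $\mathrm I$ by Lemma \ref{basis}(1), the first free product is non-degenerate. Keep $v$ and $w$ from Claim 4, and suppose that $u\ne0$ and $u^*N_ku\subseteq A$. Lemma \ref{basis}(1) gives $u=uz$ and $v=vz$, so $zw\ne0$. As $Az$ is a factor, $uxw\ne0$ for some $x\in A$. Since $w^*Aw\subseteq N_j$, we get $N_k\prec N_j$, and hence $k=j$.

We can now finish. Suppose that there is an exceptional index, say $j\in J_0$. By Claims 4 and 5, every element of $I_0$ is exceptional and $|I_0|\le1$. If $|I_0|=1$, the same reasoning gives $|J_0|=1$. Suppose that $I_0=\emptyset$, so that $M_i\prec A$ for all $i$, and take $k\ne j$. If $k\in J_0$, Claim 3 gives $N_k\prec A$. If $k\notin J_0$, then $N_k\prec B$. The first step in the proof of Claim 4, with the decompositions interchanged, then gives $N_k\prec A$ or $N_k\prec M_i\prec A$. Either way Claim 5 is contradicted. So exceptional indices occur only if $|I_0|=|J_0|=1$.

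If there are none, Claim 3 and Lemma \ref{maln}(2) give for each $i\in I_0$ an index $\pi(i)\in J_0$ with $M_i\prec N_{\pi(i)}$, and similarly a map from $J_0$ to $I_0$. By Lemma \ref{maln}(1) these maps are mutually inverse and unique. Proposition \ref{link} provides the links. $\square$

We say that a state $\tau(d\,\cdot)$ on a $\mathrm{II}_1$ factor has \emph{diffuse density} if $d$ has no eigenvalue.

\begin{cor}\label{diffuse}
Let $M_i$ and $N_j$ be full $\mathrm{II}_1$ factors, with states $\varphi_i$ and $\psi_j$ of diffuse density. If their free products are isomorphic, then $|I|=|J|$, and after reordering there is a link from $(M_i,\varphi_i)$ to $(N_i,\psi_i)$ for every $i$.
\end{cor}

Proof: We check that a state $\alpha=\tau(d\,\cdot)$ of diffuse density on a full $\mathrm{II}_1$ factor $P$ is nowhere almost periodic. The hypotheses pass to corners, so suppose that $\alpha$ itself is almost periodic. By \cite{Co2}, Theorem 2.1, there are $x_1,\dots,x_n\in P$ with $\|u-\tau(u)\|_2\le\sum_k\|ux_ku^*-x_k\|_2$ for all unitaries $u$. The functions $t\mapsto d^{it}x_kd^{-it}$ are almost periodic for $\|\cdot\|_2$. So $|\tau(d^{it})|\ge1/2$ on a set of positive density. By Wiener's theorem the distribution of $d$ has an atom, a contradiction. $\square$

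Together with \cite{HU} for the non-full case, this shows that the free powers $(P,\varphi)^{*n}$, $2\le n\le\infty$, are pairwise non-isomorphic for \emph{every} non-injective $\mathrm{II}_1$ factor $P$ and every state $\varphi$ of diffuse density.

Three examples show that the restrictions in Theorem \ref{kurosh} cannot be dropped. We use the standard identity
\begin{equation}\label{amalg}
P*Q=P*_C(C*Q),
\end{equation}
valid when $C\subseteq P$ has a state-preserving expectation (\cite{Ho}, Proposition 4.1).

First, let $C=L^\infty[0,1]$ with the states $\alpha=dx$ and $\beta=2x\,dx$. Let $P$ be a $\mathrm{II}_1$ factor with property (T), and let $Q=L(\F_2\times\F_2)$. Form the full $\mathrm{II}_1$ factors $P_1=(C,\alpha)*(P,\tau)$ and $Q_1=(C,\beta)*(Q,\tau)$. By \eqref{amalg},
$$(P_1,\beta\circ E_C)*(Q,\tau)\simeq P_1*_CQ_1\simeq(Q_1,\alpha\circ E_C)*(P,\tau).$$
Here $|I_0|=|J_0|=1$, but $Q_1$ has the Haagerup property and $P_1$ does not.

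Second, let $M_1,M_2$ be $\mathrm{II}_1$ factors with the Haagerup property, with any states whose densities each have an eigenvalue. Choose projections $0\ne p_i\ne1$ under eigenprojections, with $\varphi_1(p_1)=\varphi_2(p_2)$. For a $\mathrm{II}_1$ factor $P$, let $M_i^P$ be the free product of $M_i$ and $P\oplus\C$ amalgamated over $\C p_i\oplus\C(1-p_i)$. This is a $\mathrm{II}_1$ factor, and we give it the state with the same density as $\varphi_i$. By (U1), $p_1$ and $p_2$ are unitarily conjugate in the centralizer of $M_1*M_2$. So $M_1^P*M_2^P\simeq M_1^{P*P}*M_2$. If $P$ has property (T), only the right side has a component with the Haagerup property.

Third, a free Araki--Woods factor \cite{Sh} with continuous spectral measure and infinite multiplicity is isomorphic to all of its free powers, although its free quasi-free state is ergodic. So some hypothesis is needed in type $\mathrm{III}_1$. We do not claim that (b) and (c) are the weakest possible ones.

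\section{Classification}

We begin with the tools for constructing isomorphisms. In this section $\cong$ denotes a state-preserving isomorphism, and corners carry the normalized state.

Let $(P,\omega)$ be a von Neumann algebra with a state. Let $\cT$ be a countable family of triples $(e_k,f_k,\lambda_k)$, where $e_k,f_k\in P^\omega$ are projections and $\lambda_k>0$. Take generalized circular elements $c_k=\ell(\eta_k)+\lambda_k^{1/2}\ell(\eta_k')^*$ as in \cite{Sh}, free from each other and from $P$. Let $P[\cT]$ be generated by $P$ and the elements $x_k=e_kc_kf_k$, with the free product state and the expectation $E$ onto $P$. The real and imaginary parts of the $x_k$ form a $P$-valued semicircular system \cite{Sh2}, with covariance
$$E(x_k^*ax_l)=\delta_{kl}\,\omega(e_kae_k)f_k,\qquad E(x_kax_l^*)=\delta_{kl}\,\lambda_k\,\omega(f_kaf_k)e_k,\qquad E(x_kax_l)=0.$$
This determines $P[\cT]$ up to a state-preserving isomorphism fixing $P$. Since $P$-linear combinations of such a system are again such a system, $P[\cT]$ is unchanged by the following moves.
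\begin{itemize}
\item If $e=\sum e_a$ and $f=\sum f_b$ in $P^\omega$, replace $(e,f,\lambda)$ by all the triples $(e_a,f_b,\lambda)$. This replaces $x$ by the elements $e_axf_b$.
\item If $v\in P$ is a partial isometry with eigenvalue $\mu$, replace $(vv^*,f,\lambda)$ by $(v^*v,f,\lambda/\mu)$, or $(e,vv^*,\lambda)$ by $(e,v^*v,\lambda\mu)$. This replaces $x$ by $\mu^{-1/2}v^*x$ or by $xv$.
\end{itemize}
We say that $\cT$ \emph{dominates} $\cS$ if these moves turn $\cS$ into a family of triples $(e,f,\lambda)$, each of which satisfies $e\le e_k$, $f\le f_k$ and $\lambda=\lambda_k$ for some $k$.

Fix a countable subgroup $\Lambda\subseteq(0,\infty)$. For a projection $p\in P^\omega$, let $\cT_p$ consist of infinitely many copies of each $(p,p,\lambda)$ with $\lambda\in\Lambda$, and write $P[p]=P[\cT_p]$. Thus $P[1]=P*T$, where $T$ is the almost periodic free Araki--Woods factor with group $\Lambda$, or $L(\F_\infty)$ if $\Lambda=\{1\}$. Recall that the centralizer of $T$ is a factor, and that
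$$T\cong T^{*\infty}\cong T*L(\F_\infty)\cong T*\C^2\cong qTq$$
for every nonzero projection $q$ in the centralizer; see \cite{Dy}, \cite{Sh} and Section 1 of \cite{HN}. Finally, we say that $p$ \emph{covers} $r$ if $r=\sum v_av_a^*$ for partial isometries $v_a$ with eigenvalues in $\Lambda$ and $v_a^*v_a\le p$.

\begin{lem}\label{moves}
\begin{enumerate}
\item If $\cT$ and $\cS$ dominate each other, and each of their members is repeated infinitely often, then $P[\cT]\cong P[\cS]$ by an isomorphism fixing $P$.
\item If $p,q,r\in P^\omega$ are projections such that $p\le q$, $p\le r$ and $p$ covers $r$, then $qP[r]q\cong(qPq)[p]$.
\end{enumerate}
\end{lem}

Proof: For (1) it suffices by symmetry to show that $P[\cT\sqcup\cS]\cong P[\cT]$. We may assume that each $(e,f,\lambda)\in\cS$ lies under a member of $\cT$. For each of them, split infinitely many copies of that member into four pieces, one of which is $(e,f,\lambda)$. The resulting family contains every member of $\cS$ infinitely often, so adding $\cS$ does not change it.

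In (2), part (1) gives $P[r]\cong P[p]$. The algebra $qP[p]q$ is generated by $qPq$ and the $x_k$, and these have the required covariance over $qPq$ up to a scalar. $\square$

The next lemma extends the absorption result of \cite{Ho}, Theorem 4.3. A similar reattachment argument appears in \cite{LG}, Proposition 8.1.

\begin{lem}\label{absorb}
Let $(M,\varphi)=\bigast_i(M_i,\varphi_i)$ be non-degenerate, and let $\Lambda=\Lambda(\varphi)$. Let $p_i\in M_i^{\varphi_i}$ be projections under $z$, not all zero. Then $M\cong\bigast_iM_i[p_i]$.
\end{lem}

Proof: Group the components as $M=P_1*P_2$ in such a way that there are unital finite dimensional $\sigma^\varphi$-invariant subalgebras $C_n\subseteq P_n$ with $\dim C_n\ge2$ and $\dim C_1+\dim C_2\ge5$. If $\Lambda=\{1\}$, this is possible by non-degeneracy. If $\Lambda\ne\{1\}$, we can even take $\varphi$ non-tracial on $C_1$. Indeed, some $A_i$ contains a nonzero partial isometry $v$ with eigenvalue greater than $1$. Then $e=vv^*\wedge(1-v^*v)$ is nonzero, and we let $P_1=M_i$ and $C_1=W^*(1,ev)$.

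Let $F=C_1*C_2$, and let $f$ be the unit of its diffuse summand. If $\Lambda\ne\{1\}$, then $Ff$ is an almost periodic free Araki--Woods factor with its free quasi-free state (\cite{HN}, Theorem A). If $\Lambda=\{1\}$, it is an interpolated free group factor \cite{Dy}, and all of these, including $L(\F_\infty)$, are isomorphic \cite{OA}. In both cases $Ff$ has factorial centralizer and $Ff\cong Ff*L(\F_\infty)$. Let $\cT$ consist of infinitely many copies of $(f,f,1)$. We obtain a state-preserving isomorphism $\Phi:F\to F[\cT]$ which is the identity on $F(1-f)$.

For any such $\Phi$ and each $n$, the map $\Phi|_{C_n}$ is conjugate to the inclusion by a unitary of the centralizer which equals $1-f$ on that summand. To see this, choose matrix units of $C_nf$ consisting of eigenoperators, and conjugate one diagonal projection in each block, using factoriality of the centralizer. By \eqref{amalg},
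$$M=P_1*_{C_1}(P_2*_{C_2}F),\qquad M[\cT]=P_1*_{C_1}(P_2*_{C_2}F[\cT]).$$
Correct $\Phi$ so that it fixes $C_2$, and extend it by the identity on $P_2$. Then correct the extension so that it fixes $C_1$, and extend it by the identity on $P_1$. This gives $M\cong M[\cT]$.

Since $Ff$ is diffuse, $f\le z$. Let $e,g\in M^\varphi z$ be nonzero projections and let $\mu\in\Lambda$. By (U1) and maximality, $e$ is a sum of ranges of partial isometries with eigenvalue $\mu$ and initial projections under $g$. So $\cT$ and $\cS=\bigsqcup_i\cT_{p_i}$ dominate each other. Hence $M\cong M[\cT]\cong M[\cS]=\bigast_iM_i[p_i]$. $\square$

One more invariant is needed when the centralizers are very small. If the free product is degenerate, put $z_i=1$. Otherwise let $z_i$ be the smallest central projection of $A_i$ with $z_i\ge1-z$. Note that all $z_i$ vanish if one centralizer $M_i^{\varphi_i}$ is diffuse and another is nontrivial. This is automatic if two of the $M_i$ are not of type $\mathrm{III}_1$. Indeed, by Lemma \ref{commuting} a state on such a factor has no ergodic corner. For the second free product we write $B$, $B_j$, $z'$, $z_j'$ in place of $A$, $A_i$, $z$, $z_i$.

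\begin{thm}\label{class}
Let $(M,\varphi)=\bigast_{i\in I}(M_i,\varphi_i)$ and $(N,\psi)=\bigast_{j\in J}(N_j,\psi_j)$, where $\varphi$ and $\psi$ are not traces. Assume one of the following:
\begin{itemize}
\item[(i)] all $M_i$ and $N_j$ are anti-free, and the states are arbitrary;
\item[(ii)] every component is either anti-free, or admissible with a nowhere almost periodic state, and $|I_0|\ne1$.
\end{itemize}
Then $M\simeq N$ if and only if $\Lambda(\varphi)=\Lambda(\psi)=:\Lambda$ and there are $t>0$ and a bijection $\pi:I\to J$ with the following property. For every $i$ there is a $t\Lambda$-link from $(M_i,\varphi_i)$ to $(N_{\pi(i)},\psi_{\pi(i)})$ which contains a partial isometry of eigenvalue $1$ from $z_i$ onto $z'_{\pi(i)}$.
\end{thm}

Proof: \emph{Necessity.} Identify $M$ with $N$. By $(\diamondsuit)$, Theorem \ref{kurosh} and Lemma \ref{maln}(1), we may reindex so that $I=J$ and $M_i\prec N_i\prec M_i$ for all $i$. Take $X_i$ from Proposition \ref{link}. Let $Y$ be the closed span of all $(\psi,\varphi)$-eigenoperators, and let $Y_i$ be the closed span of those in $X_i$. Since their supports are full, $Y$ is a $B$-$A$ equivalence bimodule, $Y_i$ is a $B_i$-$A_i$ equivalence bimodule, and $Y=[Y_iA]=[BY_i]$. In particular the central projections $c\in A$ and $c'\in B$ correspond to each other, by the relation $c'y=yc$ for $y\in Y$.

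In the degenerate case it suffices to find a unitary eigenoperator in each $Y_i$, since its eigenvalue must be $1$. Suppose that $A=A_a$. Then $Y=Y_a$ and $B=[YY^*]=B_a$. For $i\ne a$ we have $A_i=B_i=\C$, so $Y_i$ is spanned by a unitary eigenoperator, which also lies in $Y_a$. The case $B=B_a$ is symmetric.

Suppose next that $A=\C^2*\C^2$. Then $B$ is of type $\mathrm I$, so it also has this form, and $B_i\simeq A_i$ for all $i$. Indices with $A_i=\C$ are treated as before. If $A_i=\C^2$, then $Y_i$ is spanned by two partial isometries $y,y'$ which are eigenoperators and whose sum is unitary. We have $yAy'^*\ne0$, while $A=M^\varphi$ and $B=M^\psi$. So $y$ and $y'$ have the same eigenvalue, as required.

We may now assume that both free products are non-degenerate. Then $z$ corresponds to $z'$. Let $S$ be the set of eigenvalues occurring in $Yz$, and let $x,y\in Yz$ be nonzero eigenoperators. By (U1) we have $xM^\varphi y^*\ne0$, so $SS^{-1}\subseteq\Lambda(\psi)$. In the same way $xM^\varphi v\neq0$ for every nonzero eigenoperator $v\in Az$, so $S\Lambda(\varphi)\subseteq S$. By symmetry, $\Lambda(\varphi)=\Lambda(\psi)=\Lambda$ and $S=t\Lambda$ for some $t$. If $0\ne y\in Y_i$, then $y^*y\in A_i$ and so $yz\ne0$. Thus every $X_i$ gives a $t\Lambda$-link.

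It remains to match $z_i$ with $z_i'$. Take $c,a,e_i,h$ as in (U2), and let $c'$ and $e_i'$ be the corresponding projections for $B$. Write $Ac=\B(K)$, $Bc'=\B(K')$ and $Yc=\B(K,K')$. For $i\ne a$, the space $Y_ic$ consists of multiples of isometries. So $\dim K\le\dim K'$, and equality holds by symmetry. Hence for $i\ne a$ we have $B_ic'=\C c'$, and $Y_ic$ is spanned by a unitary from $K$ to $K'$. This unitary is an eigenoperator, with eigenvalue $\lambda=\psi(c')/\varphi(c)$. The space $Y_ac=[Y_aAc]=Yc$ contains such a unitary as well.

For $y\in Y_i$, the conditions $ye_i=0$, $yc=0$ and $e_i'y=0$ are equivalent. So $Y_ie_i=e_i'Y_i$, and $y\mapsto yc$ is a $\sigma^{\psi,\varphi}$-equivariant bijection of this space onto $Y_ic$. Lifting the unitaries above, we obtain partial isometries $y_{i,c}\in Y_i$ of eigenvalue $\lambda$ from $e_i$ onto $e_i'$. In particular $\psi(e_i')=\lambda\varphi(e_i)$, and the density matrix of $\psi$ on $B_ae_a'$ is conjugate to $\lambda h$. Comparing the formulas (U2) for $\varphi(c)$ and $\psi(c')$, we find that
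$$\sum_{i\ne a}\big(1-\varphi(e_i)\big)=\sum_{i\ne a}\big(\lambda^{-1}-\varphi(e_i)\big)<\infty .$$
Thus $\lambda=1$. As $c$ varies, the distinct projections $e_i$ sum to $z_i$, and the corresponding $e_i'$ sum to $z_i'$. Summing one $y_{i,c}$ for each of them gives the required partial isometry.

\emph{Sufficiency.} Assume that $\pi=\mathrm{id}$. Let $L_i$ be the links, and let $q_i\in L_i$ be the unit of $M_i$.

Suppose first that the $z_i$ are nonzero, and let $y_i\in L_i$ be the given partial isometries. There is an eigenoperator $x$ with eigenvalue in $t\Lambda$ such that $y_i^*x\ne0$. So $t\in\Lambda$. Give $L_i$ the state $\frac12(\varphi_i\oplus\psi_i)$, and put $p_i=q_i-z_i$ and $p_i'=1-q_i-z_i'$. These two projections have equal weight. If they vanish, then $y_i$ gives $M_i\cong N_i$.

Otherwise, let $x$ be a $(\psi_i,\varphi_i)$-eigenoperator. Then $xy_i^*\in B_iz_i'$, and so $p_i'xz_i=0$. It follows that $p_i$ covers $r=p_i+p_i'$, and by symmetry so does $p_i'$. By Lemma \ref{moves}(2), the corners of $L_i[r]$ by $q_i$ and $1-q_i$ are $M_i[p_i]$ and $N_i[p_i']$. The centralizer of $rL_i[r]r=rL_ir*T$ contains the $\mathrm{II}_1$ factor $(\C p_i\oplus\C p_i')*L(\F_\infty)$, in which $p_i\sim p_i'$. Adding $y_i$, we see that $q_i\sim1-q_i$ in the centralizer of $L_i[r]$. Thus $M_i[p_i]\cong N_i[p_i']$ for all $i$. If all $p_i$ vanish we are done. If not, both free products are non-degenerate, and Lemma \ref{absorb} gives $M\cong N$.

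Suppose now that the $z_i$ vanish. Then so do the $z_i'$, and Lemma \ref{absorb} gives $M\cong M*T$ and $N\cong N*T$. Put $s=t/(1+t)$, and give $L_i$ the state $s\varphi_i\oplus(1-s)\psi_i$. This divides the eigenvalues of the link by $t$, so $q_i$ and $1-q_i$ both cover $1$. We claim that the factor $Q=\bigast_i(L_i*T)$ has a corner isomorphic to $M$. By symmetry it then has a corner isomorphic to $N$. Since $M$ and $N$ are of type $\mathrm{III}$ by \cite{Ue}, this will complete the proof.

We use Dykema's compression formula (\cite{Dy}, Theorem 1.2; see Section 1 of \cite{HN} for arbitrary states). If $q$ is the unit of $P$ in $P\oplus\C$, then
\begin{equation}\label{compress}
q\big((P\oplus\C)*R\big)q=P*q(\C^2*R)q .
\end{equation}
Let $Q_i=(M_i\oplus\C(1-q_i))*T$. By \eqref{compress} and Lemma \ref{moves}(2), the corners of $Q_i$ and of $L_i*T$ by $q_i$ are both $\cong M_i*T$. Both algebras have $\mathrm{II}_1$ factor centralizers by (U1), so each is the amplification of this corner by $1/s$. Hence $L_i*T\cong Q_i$, and we may identify $Q$ with $\bigast_iQ_i$.

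Let $F\subseteq Q$ be generated by the $q_i$ and all the copies of $T$, so that $F\cong T$. Choose unitaries $u_i$ in the centralizer of $F$ such that $u_iq_iu_i^*=q$ does not depend on $i$. Then $qQq$ is generated by $qFq$ and the algebras $u_iM_iu_i^*$. By \eqref{compress}, each $u_iM_iu_i^*$ is free from the algebra generated by $qFq$ and the others. Therefore $qQq\cong(\bigast_iM_i)*qFq\cong M*T\cong M$. $\square$

\begin{cor}
Let $M_i$ and $N_j$ be $\mathrm{II}_1$ factors with states $\varphi_i$ and $\psi_j$, such that neither free product state is a trace. Assume that the factors are all anti-free, or that they are all full and the states have diffuse densities. The free products are isomorphic if and only if $\Lambda(\varphi)=\Lambda(\psi)=\Lambda$ and, for some $t>0$ and after reordering, there is a $t\Lambda$-link from $(M_i,\varphi_i)$ to $(N_i,\psi_i)$ for every $i$.
\end{cor}

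Proof: All $z_i$ and $z_j'$ vanish. In the second case the states are nowhere almost periodic, by the proof of Corollary \ref{diffuse}. $\square$

This determines which amplifications can occur in Asher's theorem. Suppose, for example, that the factors are non-prime and non-injective, and that all the densities are diagonalizable. The eigenvalues of the density of $\varphi_i$ lie in one coset $a_i\Lambda(\varphi)$, and those for $\psi_i$ lie in one coset $b_i\Lambda(\psi)$. Then $M\simeq N$ exactly when the two groups agree and, after reordering, $N_i$ is the amplification of $M_i$ by some $s_i>0$, with all the numbers $s_ia_i/b_i$ in the same coset of $\Lambda$.

\begin{cor}
Let $M_i$ and $N_j$ be anti-free factors with states $\varphi_i$ and $\psi_j$, and assume that at most one $\varphi_i$ is not ergodic. The free products are isomorphic if and only if, after reordering, $(M_i,\varphi_i)\cong(N_i,\psi_i)$ for every $i$.
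\end{cor}

Proof: Suppose that $M\simeq N$. Since $M$ is of type $\mathrm{III}$, neither free product state is a trace. The first free product is degenerate, so $z_i=1$. The partial isometry of Theorem \ref{class} has eigenvalue $1$, so $z'_{\pi(i)}=1$ as well. It therefore implements a state-preserving isomorphism. The converse is clear. $\square$

\end{document}
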